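\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LWC}{\stackrel{\mathrm{LWC}}{\Longrightarrow}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Local Limits of Ferromagnetic Ising Measures:\\ A Short Proof of the Basak--Dembo Theorem}
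\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero-field ferromagnetic Ising model on uniformly sparse graphs $\G_n$ that have a local weak limit. When the limit is a random tree, Basak and Dembo proved that the Ising measures converge locally to the even mixture of the plus and minus states at every temperature where the energy of the plus state is continuous. They also proved that, on edge-expanders, conditioning on positive magnetization selects the plus state. We give a short proof of both statements, using the Griffiths, FKG and GHS inequalities and martingale convergence. The phase near a vertex is read from the likelihood ratio of the two states, which replaces the random walks and ergodic theory of the original argument. The proof applies to every limiting graph, whether or not it is a tree.
\end{abstract}

\section{Introduction}

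Given a finite graph $\G=(V,E)$, an inverse temperature $\be\ge0$ and a field $B\ge0$, the \emph{ferromagnetic Ising measure} assigns to each $\ux\in\{-1,+1\}^V$ the probability
\begin{equation}\label{eq:ising}
\nu_\G^{\be,B}(\ux)=\frac1{Z_\G(\be,B)}\exp\Big\{\be\sum_{\{i,j\}\in E}x_ix_j+B\sum_{i\in V}x_i\Big\}.
\end{equation}
We are interested in what this measure looks like near a typical vertex of a large sparse graph $\G_n$. On locally tree-like graphs with $B>0$, one sees the plus state of the limiting tree \cite{DM,DMS,DGH}. At $B=0$ and low temperature there are many candidates for the limit. For a regular limiting tree, Montanari, Mossel and Sly \cite{MMS} identified it as $\frac12\nu_++\frac12\nu_-$, and showed that on expanders it becomes $\nu_+$ once the sum of the spins is conditioned to be positive. Basak and Dembo \cite{BD} proved both results for an arbitrary random limiting tree, at every continuity point of the energy of the plus state.

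The later work known to us concerns regular limiting trees. Shriver \cite{Sh} recovers the unconditioned limit on random regular graphs by entropy methods, Basak, Dembo and Sly \cite{BDS} treat the Potts model, and Bencs and Borb\'enyi \cite{BB} prove exponential concentration of the local statistics of Ising and random-cluster configurations. For general limiting trees we know of no proof other than that of \cite{BD}.

That proof has three stages. It first constructs sub-sequential limits and shows that they are Gibbs measures, by a Berry--Esseen estimate in the conditioned case. It then shows that they are mixtures of $\nu_+$ and $\nu_-$, using the limiting free entropy of \cite{DMS}, extremal decomposition and tree recursions. The last and hardest stage detects the phase near a vertex by averaging the spins along a continuous time random walk. This calls for the ergodic decomposition of unimodular measures, decay of covariances on trees, and the theorems that link the branching number to transience and to the Ising transition.

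We keep two ideas from \cite{MMS,BD}: the energy identifies the mixture, and expansion prevents the two phases from coexisting. None of the tools just listed is needed. The main simplification is in the last stage. With $\bar\nu=\frac12\nu_++\frac12\nu_-$, the function
\[
\xi=\frac{d\nu_+}{d\bar\nu}-1
\]
takes values in $[-1,1]$, does not depend on the root $o$, and satisfies $\int x_o\xi\,d\bar\nu=\int x_o\,d\nu_+$. Its local approximations therefore vary little across a typical edge of $\G_n$, so on an expander they are nearly constant. This forces the mean absolute magnetization to be as large as the magnetization of $\nu_+$, and that single number determines the conditioned limit. The second stage is replaced by two inequalities that hold on every finite graph, one of them due to Lebowitz \cite{Le}. Of the first stage only a variance bound remains.

\subsection{Graphs and their local limits}

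All graphs are locally finite. We write $\partial i$ for the set of neighbors of a vertex $i$, and $\Delta_i=|\partial i|$. The symbol $\Ball_i(r)$ denotes both the set of vertices within distance $r$ of $i$ and the subgraph they induce, rooted at $i$. Let $\mathcal G_*$ be the space of connected rooted graphs $(\G,o)$, up to isomorphism, with the local topology. Throughout, $\G_n=([n],E_n)$, the vertex $I_n$ is uniform on $[n]=\{1,\dots,n\}$, and $\P$, $\E$ refer to the choice of $I_n$.

\begin{dfn}
For a probability measure $\mu$ on $\mathcal G_*$, we write $\G_n\LWC\mu$ if the degrees $\Delta_{I_n}$ are uniformly integrable and, for every $r$, the law of $\Ball_{I_n}(r)$ converges to the law of $\Ball_o(r)$ under $\mu$. In this case $\mu[\Delta_o]<\infty$.
\end{dfn}

\begin{dfn}
A graph on $n$ vertices is a $(\delta,1/2,\lambda)$ \emph{edge-expander} if every vertex set $S$ with $\delta n\le|S|\le n/2$ is joined to its complement by at least $\lambda|S|$ edges.
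\end{dfn}

\subsection{Local limits of Ising measures}

We write $\nu\av f$ for an expectation over spins, $\ux_W$ for the restriction of $\ux$ to $W$, and $x_A=\prod_{j\in A}x_j$. We omit the superscript $B$ when $B=0$, and $\be$ when its value is clear. Thus $\nu_n=\nu^{\be,0}_{\G_n}$.

Let $M_n=n^{-1}\sum_ix_i$. The Ising measure \emph{conditioned on positive magnetization} is
\begin{equation}\label{eq:nuplus}
\nu_{n,+}(\ux)=\big(1+\sgn M_n(\ux)\big)\,\nu_n(\ux),\qquad \sgn 0=0.
\end{equation}
For even $n$ this splits the event $\{M_n=0\}$ equally between the two signs, which is the convention of \cite{BD}. The convention does not affect the result (see Remark~\ref{rmk:ties}).

\begin{dfn}
For a vertex $i$ of a graph $\G$ and $t\ge1$, let $\nu_{\pm,i}^{\be,B,t}$ be the measure \eqref{eq:ising} on $\Ball_i(t)$, conditioned on all spins at distance $t$ from $i$ being $\pm1$, and extended by $\pm1$ outside the ball. If $\G$ is connected, the zero-field measures $\nu^t_{\pm,i}$ converge weakly as $t\to\infty$ to limits $\nu_{\pm,\G}$ that do not depend on $i$ (see \cite[Chapter IV]{Li}). These are the \emph{plus} and \emph{minus states}, and we set $\bar\nu_\G=\frac12\nu_{+,\G}+\frac12\nu_{-,\G}$.
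\end{dfn}

On a finite graph, the Markov property shows that $\nu_{+,i}^{\be,B,t}$ is simply $\nu_\G^{\be,B}$ with all spins outside $\Ball_i(t-1)$ \emph{pinned}, that is, conditioned to equal $+1$.

\begin{dfn}\label{dfn:lwc}
Let $\zeta_n$ be probability measures on $\{-1,+1\}^{n}$, and let $\mathsf P_n^r(i)$ be the law under $\zeta_n$ of the marked ball $(\Ball_i(r),\ux_{\Ball_i(r)})$, up to rooted isomorphism. Given a measurable family of spin laws $\rho_\G$, we say that $\zeta_n$ \emph{converges locally weakly to} $(\mu,\rho_\G)$ if the following holds for every $r$: the random measure $\mathsf P^r_n(I_n)$ converges in distribution to the $\rho_\G$-law of $(\Ball_o(r),\ux_{\Ball_o(r)})$, where $(\G,o)$ has law $\mu$.
\end{dfn}

In the notation of \cite{BD}, this is local weak convergence to $\mu\circ\overline\varphi^{-1}$ with $\overline\varphi(\G)=\delta_\G\otimes\rho_\G$. The energy and the magnetization of the plus state are
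\[
\U(\be)=\frac12\,\mu\Big[\sum_{j\in\partial o}\nu^\be_{+,\G}\av{x_ox_j}\Big],
\qquad m_\mu=\mu\big[\nu_{+,\G}\av{x_o}\big].
\]

\begin{thm}\label{thm:free}
Let $\G_n\LWC\mu$. The function $\U$ is bounded, non-decreasing and right-continuous. If it is continuous at $\be\ge0$, then $\nu_n$ converges locally weakly to $(\mu,\bar\nu_\G)$.
\end{thm}

\begin{thm}\label{thm:plus}
Let $\G_n\LWC\mu$ and let $\U$ be continuous at $\be\ge0$. Assume that for each $\delta\in(0,1/2)$ there is $\lambda_\delta>0$ such that every $\G_n$ is a $(\delta,1/2,\lambda_\delta)$ edge-expander. Then $\nu_{n,+}$ converges locally weakly to $(\mu,\nu_{+,\G})$.
\end{thm}

\begin{rmk}
For $\mu$ supported on trees, these are the two theorems of \cite[\S1.2]{BD}, with the same hypotheses and the same mode of convergence. In particular, the degrees need not be bounded and $\mu$ need not be ergodic. Since $\U$ is monotone, at most countably many $\be$ are excluded. We do not revisit the separate matter of checking the hypotheses for particular graph ensembles, for which see \cite[\S1.3]{BD}.
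\end{rmk}

\noindent\textbf{Outline of the paper.}
\begin{itemize}
\item In \S\ref{sec:tools} we state the three classical inequalities, and reduce local weak convergence to a comparison of correlations on $\G_n$ itself (Lemma~\ref{lem:criterion}).
\item In \S\ref{sec:free} we show that $\nu_n$ asymptotically has the energy of the plus state (Lemmas~\ref{lem:field} and~\ref{lem:energy}). Lemma~\ref{lem:lebowitz} extends this to all even correlations, which gives Theorem~\ref{thm:free}.
\item In \S\ref{sec:plus} we show that on expanders the magnetization of $\nu_{n,+}$ is asymptotically at least $m_\mu$ (Lemma~\ref{lem:lower}), and that this forces convergence to the plus state (Lemma~\ref{lem:upper}).
\end{itemize}

\section{Correlation inequalities and a convergence criterion}\label{sec:tools}

For parts (a) and (b) of the following proposition see \cite[Chapter 3]{FV}, and for part (c) see \cite{GHS}. A function of the spins is called \emph{increasing} if it is non-decreasing in each of them.

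\begin{prop}\label{prop:classical}
On a finite graph let $\rho(\ux)\propto\exp\{\sum_{e\in E}J_ex_e+\sum_{k\in V}B_kx_k\}$, with $J_e\ge0$ and $B_k\in[0,\infty]$, where $B_k=\infty$ means that $x_k$ is pinned.
\begin{enumerate}
\item[(a)] \emph{[Griffiths]} For $A\subseteq V$, the correlation $\rho\av{x_A}$ is non-negative, and non-decreasing in each $J_e$ and $B_k$.
\item[(b)] \emph{[FKG]} If $f$ is increasing and $W\subseteq V$, then $\rho\av{f\mid\ux_W}$ is increasing in $\ux_W$. In particular, pinning spins cannot decrease $\rho\av f$.
\item[(c)] \emph{[GHS]} The non-negative quantity $\Cov_\rho(x_i,x_j)$ is non-increasing in each $B_k$.
\end{enumerate}
\end{prop}

If $j\in\Ball_i(r)$ and $t>r$, then $\Ball_j(t-r-1)\subseteq\Ball_i(t-1)$. Hence on a finite graph, by Griffiths' inequality,
\begin{equation}\label{eq:nest}
\nu_\G^{\be,B}\av{x_A}\le\nu^{\be,B,t}_{+,i}\av{x_A}\le\nu^{\be,B,t-r}_{+,j}\av{x_A}\qquad\text{for all }A.
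\end{equation}

From now on we assume $\G_n\LWC\mu$. Suppose that $F(\G,o,\ux)$ depends only on a marked ball of fixed radius around $o$, and that $|F|\le C(1+\Delta_o)$. If $\zeta_n$ converges locally weakly to $(\mu,\rho_\G)$, then
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\E\big[\zeta_n\av{F(\G_n,I_n,\cdot)}\big]=\mu\big[\rho_\G\av{F(\G,o,\cdot)}\big].
\end{equation}
For bounded $F$ this is immediate from Definition~\ref{dfn:lwc}, and uniform integrability of $\Delta_{I_n}$ gives the general case. When $F$ does not involve the spins, \eqref{eq:local} requires only $\G_n\LWC\mu$.

\begin{lem}\label{lem:criterion}
Fix $\alpha\in[0,1]$ and $c\ge1$, and on $\G_n$ set $\rho_i^t=\alpha\nu^t_{+,i}+(1-\alpha)\nu^t_{-,i}$. Suppose that for each $r$ there are functions $a_n^t:[n]\to[0,\infty)$, $t>r$, with $\lim_{t}\limsup_{n}\E[a_n^t(I_n)]=0$ and
\begin{equation}\label{eq:criterion}
\big|\zeta_n\av{x_A}-\rho_i^t\av{x_A}\big|\le c^{|\Ball_i(r)|}\sum_{j\in\Ball_i(r)}a_n^t(j)
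\qquad\text{for all }i\in[n],\ A\subseteq\Ball_i(r).
\end{equation}
Then $\zeta_n$ converges locally weakly to $(\mu,\alpha\nu_{+,\G}+(1-\alpha)\nu_{-,\G})$.
\end{lem}

\begin{proof}
Fix $r$, and let $d_n^t(i)$ be the total variation distance between the marginals of $\zeta_n$ and $\rho_i^t$ on $\Ball_i(r)$. The coefficients of an indicator function in the orthonormal basis $\{x_A\}$ lie in $[-1,1]$, so $d_n^t(i)$ is at most $2^{|\Ball_i(r)|}$ times the right side of \eqref{eq:criterion}. A given vertex $j$ lies in $\Ball_i(r)$ for at most $K$ vertices $i$ with $|\Ball_i(2r)|\le K$, because any two such $i$ are within distance $2r$. Therefore
\[
\E[d_n^t(I_n)]\le\P\big(|\Ball_{I_n}(2r)|>K\big)+K(2c)^K\,\E[a_n^t(I_n)].
\]
Letting $n$, $t$ and $K$ tend to infinity, in this order, gives $\lim_t\limsup_n\E[d_n^t(I_n)]=0$.

Marked balls form a countable discrete space, so total variation metrizes weak convergence of their laws. Let $\Phi$ be a bounded $1$-Lipschitz function of such laws, and let $\mathsf Q^t(i)$ be the $\rho_i^t$-law of the marked ball of radius $r$ at $i$. Then $|\Phi(\mathsf P^r_n(i))-\Phi(\mathsf Q^t(i))|\le d_n^t(i)$. Since $\mathsf Q^t(i)$ depends only on $\Ball_i(t)$, we have $\E[\Phi(\mathsf Q^t(I_n))]\to\mu[\Phi(\mathsf Q^t(o))]$ as $n\to\infty$. Finally, for every $(\G,o)$ the law $\mathsf Q^t(o)$ tends to the asserted limit as $t\to\infty$, and bounded convergence completes the proof.
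\end{proof}

\section{Identifying the unconditioned limit}\label{sec:free}

In a positive field, a distant plus boundary has little effect. The use of GHS for this purpose goes back to Preston \cite{Pr}, and bounds of order $1/t$ on trees appear in \cite[Lemma 4.3]{DM} and \cite[Lemma 3.1]{DGH}. To treat all graphs we pin one spin at a time. That GHS makes successive pinnings less effective is also used in \cite{BKM}.

\begin{lem}\label{lem:field}
Let $\nu=\nu_\G^{\be,B}$, with $\G$ finite and $B>0$. For every edge $\{i,j\}$ and $t\ge2$,
\[
\nu^{\be,B,t}_{+,i}\av{x_ix_j}-\nu\av{x_ix_j}\le\frac{2}{B(t-1)}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be obtained from $\nu$ by pinning some spins. By the Griffiths and GHS inequalities, pinning one more spin $x_k$ raises the mean of $x_i$ by
\[
\rho\av{x_i\mid x_k=1}-\rho\av{x_i}=\frac{\Cov_\rho(x_i,x_k)}{1+\rho\av{x_k}}\le\Cov_\nu(x_i,x_k).
\]
Pin the spins at distance $s$ from $i$ one by one. With \eqref{eq:nest}, this gives for $1\le s\le t$
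\[
\nu^{\be,B,t}_{+,i}\av{x_i}-\nu\av{x_i}\le\nu^{\be,B,s}_{+,i}\av{x_i}-\nu\av{x_i}\le\sum_{k:\,\mathrm{dist}(i,k)=s}\Cov_\nu(x_i,x_k).
\]
The sum of these covariances over all $k$ is the derivative of $B\mapsto\nu_\G^{\be,B}\av{x_i}$. On $[0,\infty)$ this function takes values in $[0,1]$ and is concave by GHS, so its derivative is at most $1/B$. Summing over $s$, we obtain for every vertex $i$ and $t\ge1$
\begin{equation}\label{eq:onepoint}
\nu^{\be,B,t}_{+,i}\av{x_i}-\nu\av{x_i}\le\frac1{Bt}.
\end{equation}
The function $x_i+x_j-x_ix_j$ is increasing. Hence, by FKG, \eqref{eq:nest} and \eqref{eq:onepoint},
\[
\nu^{\be,B,t}_{+,i}\av{x_ix_j}-\nu\av{x_ix_j}\le\sum_{k\in\{i,j\}}\big(\nu^{\be,B,t}_{+,i}\av{x_k}-\nu\av{x_k}\big)\le\frac2{B(t-1)}.\qedhere
\]
\end{proof}

As in \cite{MMS,BD}, convexity in $\be$ lets us remove the field. Let $\phi_n=n^{-1}\log Z_{\G_n}$ and
\[
u_n(\be,B)=\frac{\partial\phi_n}{\partial\be}(\be,B)=\frac12\,\E\Big[\sum_{j\in\partial I_n}\nu_{\G_n}^{\be,B}\av{x_{I_n}x_j}\Big],
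\qquad
\U_n^t(\be)=\frac12\,\E\Big[\sum_{j\in\partial I_n}\nu^{\be,0,t}_{+,I_n}\av{x_{I_n}x_j}\Big].
\]
Define $\U^t(\be)$ like $\U_n^t(\be)$, with $(\G,o)$ of law $\mu$ in place of $(\G_n,I_n)$. By \eqref{eq:local}, Griffiths' inequality and dominated convergence,
\begin{equation}\label{eq:Ut}
\lim_{n\to\infty}\U_n^t(\be)=\U^t(\be),\qquad \U^t(\be)\downarrow\U(\be)\quad\text{as }t\to\infty.
\end{equation}

\begin{lem}\label{lem:energy}
If $0\le\be'<\be$, then $\liminf_n u_n(\be,0)\ge\U(\be')$.
\end{lem}

\begin{proof}
The function $\phi_n$ is convex in $\be$ and $1$-Lipschitz in $B$. So for $B>0$,
\[
u_n(\be,0)\ge\frac{\phi_n(\be,0)-\phi_n(\be',0)}{\be-\be'}
\ge\frac{\phi_n(\be,B)-\phi_n(\be',B)-2B}{\be-\be'}
\ge u_n(\be',B)-\frac{2B}{\be-\be'}.
\]
By Lemma~\ref{lem:field} and Griffiths' inequality,
\[
u_n(\be',B)\ge\U_n^t(\be')-\frac{\E[\Delta_{I_n}]}{B(t-1)}.
\]
Now let $n\to\infty$, then $t\to\infty$, and then $B\downarrow0$.
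\end{proof}

The passage from edges to all even sets is due to Lebowitz \cite{Le}, who used it for translation invariant states on lattices. We include the proof, which rests on Ginibre's duplication of variables \cite{Gi}.

\begin{lem}\label{lem:lebowitz}
Let $\nu=\nu_\G^{\be,0}$ with $\G$ finite, let $\rho$ be $\nu$ with the spins of a set $W$ pinned, and put $D(A)=\rho\av{x_A}-\nu\av{x_A}\ge0$. Then for every vertex set $A$ and every edge $e$,
\[
\tanh(\be)\,D(A\triangle e)\le D(A)+D(e).
\]
\end{lem}

\begin{proof}
Take independent $\ux\sim\rho$ and $\ux'\sim\nu$, and set $z_k=x_kx_k'$. Given $\uz$, the configuration $\ux$ has an Ising law with the non-negative couplings $\be(1+z_jz_k)$ and with $W$ pinned. The conditional mean of $x_A$ is thus non-negative, and hence so is the mean of
\[
x_A(1-z_A)(1-z_e)=x_A-x'_A-x_{A\triangle e}\,x'_e+x_e\,x'_{A\triangle e}.
\]
That mean equals $D(A)-\nu\av{x_e}D(A\triangle e)+\nu\av{x_{A\triangle e}}D(e)$. It remains to note that $\nu\av{x_{A\triangle e}}\le1$, and that $\nu\av{x_e}\ge\tanh\be$ by Griffiths' inequality (delete all other edges).
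\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Each $\U^t$ is continuous and non-decreasing, with values in $[0,\mu[\Delta_o]/2]$. Their decreasing limit $\U$ is therefore bounded, non-decreasing and upper semi-continuous, hence right-continuous.

For the convergence we apply Lemma~\ref{lem:criterion} with $\zeta_n=\nu_n$ and $\alpha=\frac12$. If $\be=0$, the left side of \eqref{eq:criterion} vanishes, so let $\be>0$. Set
\[
D_i^t(A)=\nu^t_{+,i}\av{x_A}-\nu_n\av{x_A},\qquad a_n^t(j)=\sum_{k\in\partial j}D_j^{t-r}(\{j,k\}),\qquad c=\frac1{\tanh\be}.
\]
Then $0\le\E[a_n^t(I_n)]=2\U_n^{t-r}(\be)-2u_n(\be,0)$. By \eqref{eq:Ut}, Lemma~\ref{lem:energy} and the continuity of $\U$ at $\be$, we have $\lim_t\limsup_n\E[a_n^t(I_n)]=0$.

By spin-flip symmetry, the left side of \eqref{eq:criterion} is zero when $|A|$ is odd and equals $D_i^t(A)$ when $|A|$ is even. In the even case, pair up the vertices of $A$ and join each pair by a path in a fixed spanning tree of $\Ball_i(r)$. Let $e_1,\dots,e_\ell$ be the edges used an odd number of times, so that $A=e_1\triangle\cdots\triangle e_\ell$ and $\ell<|\Ball_i(r)|$. Applying Lemma~\ref{lem:lebowitz} $\ell$ times, and then \eqref{eq:nest}, we get
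\[
D_i^t(A)\le c^\ell\sum_{s=1}^\ell D_i^t(e_s)\le c^{|\Ball_i(r)|}\sum_{j\in\Ball_i(r)}a_n^t(j),
\]
which is \eqref{eq:criterion}.
\end{proof}

\section{Proof of Theorem~\ref{thm:plus}}\label{sec:plus}

The next lemma is the only place where expansion is used. Its first step is the level set argument familiar from Cheeger's inequality. Its second step is in the spirit of the fact that local limits of expanders are ergodic (cf.~\cite{Sa}).

\begin{lem}\label{lem:lower}
Under the assumptions of Theorem~\ref{thm:plus}, $\liminf_n\nu_n\av{|M_n|}\ge m_\mu$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1/2)$. We claim that for all $\ux\in\{-1,+1\}^n$ and $\uy\in[-1,1]^n$,
\begin{equation}\label{eq:cheeger}
\Big|\sum_ix_i\Big|+2\delta n\ge\sum_ix_iy_i-\frac1{\lambda_\delta}\sum_{\{i,j\}\in E_n}|y_i-y_j|.
\end{equation}
Suppose first that $\uy\in\{-1,+1\}^n$, and let $S$ be the smaller of the sets $\{i:y_i=1\}$ and $\{i:y_i=-1\}$. Then $\sum_ix_iy_i\le|\sum_ix_i|+2|S|$. Moreover, either $|S|<\delta n$ or, by expansion, $2\lambda_\delta|S|\le\sum_{E_n}|y_i-y_j|$. This proves \eqref{eq:cheeger} for such $\uy$. For general $\uy$, apply this case to $\sgn(y_i-s)$ and average over $s$ uniform in $[-1,1]$. The averages of $\sgn(y_i-s)$ and of $|\sgn(y_i-s)-\sgn(y_j-s)|$ are $y_i$ and $|y_i-y_j|$, so the claim follows.

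We now choose $\uy$. For a vertex $i$ of any graph and $t>r$, let
\[
y_i^{r,t}(\ux)=\frac{\nu^t_{+,i}(\ux_{\Ball_i(r)})-\nu^t_{-,i}(\ux_{\Ball_i(r)})}{\nu^t_{+,i}(\ux_{\Ball_i(r)})+\nu^t_{-,i}(\ux_{\Ball_i(r)})}\in[-1,1],
\]
where $\nu^t_{\pm,i}(\ux_{\Ball_i(r)})>0$ is the probability of seeing the pattern $\ux_{\Ball_i(r)}$. The function
\[
F^{r,t}(\G,o,\ux)=x_o\,y_o^{r,t}-\frac1{2\lambda_\delta}\sum_{j\in\partial o}\big|y_o^{r,t}-y_j^{r,t}\big|
\]
depends only on the marked ball of radius $t+1$, and $|F^{r,t}|\le1+\Delta_o/\lambda_\delta$. Take $y_i=y_i^{r,t}(\ux)$ in \eqref{eq:cheeger}, divide by $n$ and integrate against $\nu_n$. By Theorem~\ref{thm:free} and \eqref{eq:local},
\begin{equation}\label{eq:lowerF}
\liminf_{n\to\infty}\nu_n\av{|M_n|}+2\delta\ge\mu\big[\bar\nu_\G\av{F^{r,t}}\big].
\end{equation}

Fix $(\G,o)\in\mathcal G_*$. Since $\nu_{+,\G}\le2\bar\nu_\G$, the function $\xi=d\nu_{+,\G}/d\bar\nu_\G-1$ is well defined and $|\xi|\le1$. For every vertex $i$ we have, $\bar\nu_\G$-almost surely,
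\[
\lim_{t\to\infty}y_i^{r,t}=\frac{\nu_{+,\G}(\ux_{\Ball_i(r)})}{\bar\nu_\G(\ux_{\Ball_i(r)})}-1=\bar\nu_\G\av{\xi\mid\ux_{\Ball_i(r)}}.
\]
The balls $\Ball_i(r)$ exhaust $\G$, so by martingale convergence the right side tends to $\xi$ as $r\to\infty$. This limit is \emph{the same for all} $i$. Consequently $F^{r,t}\to x_o\xi$ almost surely as $t\to\infty$ and then $r\to\infty$. Further,
\[
\bar\nu_\G\av{x_o\xi}=\nu_{+,\G}\av{x_o}-\bar\nu_\G\av{x_o}=\nu_{+,\G}\av{x_o}.
\]
By dominated convergence the right side of \eqref{eq:lowerF} thus tends to $m_\mu$. Finally, let $\delta\downarrow0$.
\end{proof}

Lebowitz and Martin-L\"of \cite{LM} used the increasing functions $\sum_{j\in A}x_j\pm x_A$, or rather their lattice gas analogues, to control all correlations by the magnetization. Their argument needs stochastic domination by the plus state. We show that an approximate domination survives any change of measure with bounded density. Like the window argument of \cite[\S\S3--4]{BB}, this relies on the conditional independence of distant balls, but here a second moment is enough. Neither expansion nor continuity of $\U$ is required.

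\begin{lem}\label{lem:upper}
Let $\zeta_n$ be probability measures with $\zeta_n\le C\nu_n$ for some constant $C$. Then $\limsup_n\zeta_n\av{M_n}\le m_\mu$. If in addition $\liminf_n\zeta_n\av{M_n}\ge m_\mu$, then $\zeta_n$ converges locally weakly to $(\mu,\nu_{+,\G})$.
\end{lem}

\begin{proof}
Define
\[
\vep_n^t(i)=\max_f\big(\zeta_n\av f-\nu^t_{+,i}\av f\big)\ge0,
\]
where $f$ ranges over the increasing $[-1,1]$-valued functions of $\ux_{\Ball_i(t)}$. Let $f_i$ be a maximizer, and put
\[
g_i=f_i-\nu_n\av{f_i\mid\ux_{[n]\setminus\Ball_i(t-1)}}.
\]
By FKG this conditional expectation is at most $\nu^t_{+,i}\av{f_i}$, so $\vep_n^t(i)\le\zeta_n\av{g_i}$. By the Markov property, $g_i$ depends only on $\ux_{\Ball_i(t)}$. It has mean zero under $\nu_n$ given the spins outside $\Ball_i(t-1)$, so $\nu_n\av{g_ig_j}=0$ whenever $j\notin\Ball_i(2t)$. Since $|g_i|\le2$, the Cauchy--Schwarz inequality gives, for each fixed $t$,
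\begin{equation}\label{eq:domination}
\E[\vep_n^t(I_n)]\le C\,\nu_n\Big\langle\Big|\frac1n\sum_ig_i\Big|\Big\rangle
\le2C\Big(\frac{\E|\Ball_{I_n}(2t)|}{n}\Big)^{1/2}\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}
The last step holds because the sizes $|\Ball_{I_n}(2t)|$ are tight and at most $n$.

Let $b_n^t(i)=\nu^t_{+,i}\av{x_i}-\zeta_n\av{x_i}$. The choice $f=x_i$ shows that $b_n^t\ge-\vep_n^t$, and hence $|b_n^t|\le b_n^t+2\vep_n^t$. Also
\[
\E[b_n^t(I_n)]=\E\big[\nu^t_{+,I_n}\av{x_{I_n}}\big]-\zeta_n\av{M_n},
\]
and the first term on the right tends to $m_\mu$ as $n\to\infty$ and then $t\to\infty$. With \eqref{eq:domination} this proves the first assertion. Under the additional hypothesis it also gives
\begin{equation}\label{eq:means}
\lim_{t\to\infty}\limsup_{n\to\infty}\E|b_n^t(I_n)|=0.
\end{equation}

Now let $A\subseteq\Ball_i(r)$ and $t>r$. Both functions $\sum_{j\in A}x_j\pm x_A$ are increasing, and are bounded in absolute value by $|A|+1$. Hence, by the definition of $\vep_n^t$ and by \eqref{eq:nest},
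\begin{align*}
\big|\zeta_n\av{x_A}-\nu^t_{+,i}\av{x_A}\big|
&\le(|A|+1)\,\vep_n^t(i)+\sum_{j\in A}\big(\nu^t_{+,i}\av{x_j}-\zeta_n\av{x_j}\big)\\
&\le(|A|+1)\,\vep_n^t(i)+\sum_{j\in A}b_n^{t-r}(j).
\end{align*}
In view of \eqref{eq:domination} and \eqref{eq:means}, Lemma~\ref{lem:criterion} applies with $\alpha=1$, $c=2$ and $a_n^t=\vep_n^t+|b_n^{t-r}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
By \eqref{eq:nuplus} and spin-flip symmetry, $\nu_{n,+}\le2\nu_n$ and $\nu_{n,+}\av{M_n}=\nu_n\av{|M_n|}$. By Lemma~\ref{lem:lower}, the measures $\zeta_n=\nu_{n,+}$ therefore satisfy both hypotheses of Lemma~\ref{lem:upper}.
\end{proof}

\begin{rmk}\label{rmk:ties}
Theorem~\ref{thm:plus} also holds for $\zeta_n=\nu_n(\,\cdot\mid M_n\ge0)$. Indeed, $\zeta_n\le2\nu_n$ and $\zeta_n\av{M_n}=\nu_n\av{|M_n|}/(1+p_n)$, where $p_n=\nu_n(M_n=0)$. So Lemma~\ref{lem:upper} applies if $m_\mu=0$ or if $p_n\to0$. Suppose $m_\mu>0$. Then $1-p_n\ge\nu_n\av{|M_n|}$ is bounded away from zero, and the first assertion of Lemma~\ref{lem:upper}, applied to $\nu_n(\,\cdot\mid M_n>0)$, gives $\limsup_n\nu_n\av{|M_n|}/(1-p_n)\le m_\mu$. By Lemma~\ref{lem:lower} this forces $p_n\to0$.
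\end{rmk}

\end{document}
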